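\documentclass{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\bL{\mathbf{L}}
\newcommand\bA{\mathbf{A}}
\newcommand\bB{\mathbf{B}}
\newcommand\bp{\mathbf{p}}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{The nonlinear Brascamp--Lieb inequality at low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bennett, Bez, Buschenhenke, Cowling and Flock showed that the Brascamp--Lieb inequality holds locally, with almost the same constant, when its linear maps are replaced by $C^{1,\theta}$ submersions. We show that for simple data, and for all data of rank one, it holds globally for small Lipschitz perturbations, with an error of optimal order. In particular $C^1$ regularity suffices for such data. For arbitrary data we replace H\"older continuity of the derivatives by an explicit Dini-type condition. The main tools are the entropy form of the inequality and a stopped stochastic localisation.
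\end{abstract}
\maketitle

\section{Introduction}

Let $L_j:\R^n\to\R^{n_j}$ be linear surjections and let $p_j\in(0,1]$, for $1\le j\le m$. The Brascamp--Lieb constant $\BL(\bL,\bp)$ of the datum $(\bL,\bp)$ is the least constant such that
\[
\int_{\R^n}\prod_{j=1}^m f_j^{p_j}(L_jx)\,dx\le \BL(\bL,\bp)\prod_{j=1}^m\Big(\int_{\R^{n_j}}f_j\Big)^{p_j}
\]
for all nonnegative integrable Borel functions $f_j$. This inequality, from \cite{BL}, contains those of H\"older, Young and Loomis--Whitney. By \cite{BCCT}, the constant is finite exactly when
\begin{equation}\label{char}
\dim V\le\sum_{j=1}^m p_j\dim(L_jV)
\end{equation}
for all subspaces $V$ of $\R^n$, with equality for $V=\R^n$. We assume this throughout.

Call a nonzero subspace \emph{critical} if it gives equality in \eqref{char}; we count $\R^n$ itself as critical. The \emph{length} $\ell$ of the datum is the largest number of terms in a strictly increasing chain of critical subspaces, so $1\le\ell\le n$. The datum is \emph{simple} if $\ell=1$, and has \emph{rank one} if every $n_j$ equals $1$.

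The nonlinear problem is to decide for which maps $B_j$ close to $L_j$ one has
\begin{equation}\label{NL}
\int_U\prod_{j=1}^m f_j^{p_j}(B_j(x))\,dx\le \mathcal{K}\prod_{j=1}^m\Big(\int_{\R^{n_j}}f_j\Big)^{p_j}.
\end{equation}
The general result is due to Bennett, Bez, Buschenhenke, Cowling and Flock.

\begin{theorem}[\cite{BBBCF}]\label{old}
Suppose that the $B_j$ are $C^2$ near $x_0$ and $dB_j(x_0)=L_j$. For each $\varepsilon>0$ there is a neighbourhood $U$ of $x_0$ on which \eqref{NL} holds with $\mathcal K=(1+\varepsilon)\BL(\bL,\bp)$.
\end{theorem}

Those authors point out that their argument works for $C^{1,\theta}$ maps, for any $\theta>0$. The conclusion, however, involves only first derivatives, so the natural hypothesis is $C^1$. Our main theorem reaches this hypothesis, and goes below it, for two large classes of data.

\begin{theorem}\label{main}
Let $(\bL,\bp)$ be simple, or of rank one. There are $\delta_0>0$ and $C$, depending only on the datum, with the following property. If $0<\delta\le\delta_0$, $U\subseteq\R^n$ is a Borel set, and $B_j:U\to\R^{n_j}$ satisfy
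\begin{equation}\label{lip}
|B_j(x)-B_j(x')-L_j(x-x')|\le\delta|x-x'|\qquad(x,x'\in U),
\end{equation}
then \eqref{NL} holds with $\mathcal K=(1+C\delta)\BL(\bL,\bp)$.
\end{theorem}

One may take $U=\R^n$. Small dilates of the $L_j$ show that the error $C\delta$ has the right order. Since $C^1$ maps satisfy \eqref{lip} on small balls, we obtain the following.

\begin{corollary}\label{C1}
For simple data, and for data of rank one, Theorem \ref{old} holds for $C^1$ maps.
\end{corollary}

For the remaining data we show that a logarithmic modulus of continuity is enough.

\begin{theorem}\label{dini}
Let $(\bL,\bp)$ have length $\ell$. The conclusion of Theorem \ref{old} holds if the $B_j$ are $C^1$ near $x_0$, $dB_j(x_0)=L_j$, and $|dB_j(x)-dB_j(x')|\le\omega(|x-x'|)$ for a concave nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with
\begin{equation}\label{dinicond}
\int_0^1\omega(r)^{2/\ell}\,\frac{dr}{r}<\infty .
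\end{equation}
\end{theorem}

For example, $\omega(r)$ may behave like $(\log 1/r)^{-a}$ near $0$, with $a>\ell/2$. We have not been able to prove or disprove Corollary \ref{C1} for all data. The obstacle is described at the end of Section \ref{sec:simple}.

The nonlinear theory began with Loomis--Whitney-type data \cite{BCW,BHT,BB,KS}. For the Loomis--Whitney datum, Carbery, H\"anninen and Valdimarsson \cite{CHV} obtained the factor $1+\varepsilon$ for $C^1$ maps. Simple data were first treated in \cite{BBBF}, for $C^{1,\theta}$ maps, and Duncan \cite{Duncan} gave quantitative and global versions of Theorem \ref{old} for $C^2$ maps. Johnsrude \cite{J} recently proved a $C^1$ analogue over non-Archimedean fields. For general simple data over $\R$, we know of no earlier $C^1$ result, even with an unspecified finite constant. In rank one a finite constant follows by interpolating between changes of variables, and the point of Theorem \ref{main} is its value.

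We use Theorem \ref{old} itself, but only for smooth maps and with no control of $U$. We also use the following facts.
\begin{itemize}
\item[(F1)] $\BL(\bL,\bp)^{-2}$ is the infimum of $\det(\sum_jp_jL_j^*A_jL_j)/\prod_j(\det A_j)^{p_j}$ over positive definite matrices $A_j$ \cite{Lieb}.
\item[(F2)] After linear changes of variables in $\R^n$ and the $\R^{n_j}$, a simple datum is \emph{geometric}: $L_jL_j^*=I$ and $\sum_jp_jL_j^*L_j=I$. A geometric datum has constant $1$ \cite{BCCT}.
\item[(F3)] $\BL(\cdot,\bp)$ is continuous \cite{BBCF}, and it is smooth near a simple datum \cite{V}.
\end{itemize}

\subsubsection*{Structure of the paper}
Section \ref{sec:app} gives two applications and Section \ref{sec:strategy} outlines the method. Section \ref{sec:entropy} sets up the entropy problem and proves Theorem \ref{dini}. Theorem \ref{main} is proved in Section \ref{sec:rankone} for data of rank one, and in Section \ref{sec:simple} for simple data.

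\section{Applications}\label{sec:app}

\subsection{Covering numbers}
Let $N(E,r)$ be the least number of balls of radius $r$ that cover $E$. Fraser \cite{F} used Theorem \ref{old} to compare the dimension of a set with the dimensions of its nonlinear images. Theorem \ref{main} gives such a comparison at every scale, for Lipschitz maps.

\begin{corollary}
Let $(\bL,\bp)$ be as in Theorem \ref{main}, and suppose that \eqref{lip} holds on a bounded set $E$ with $\delta=\delta_0$. Then $N(E,r)\le C\prod_jN(B_j(E),r)^{p_j}$ for all $r>0$, where $C$ depends only on the datum.
\end{corollary}

\begin{proof}
Extend $B_j-L_j$ to $\R^n$ by Kirszbraun's theorem. Let $f_j$ be the indicator function of the $(\|L_j\|+\delta_0)r$-neighbourhood of $B_j(E)$. The integrand in \eqref{NL} equals $1$ on the $r$-neighbourhood of $E$, and the powers of $r$ cancel because $\sum_jp_jn_j=n$.
\end{proof}

\subsection{Young's inequality}
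The sharp local Young inequality on Lie groups \cite{BBBCF} extends to rough, nonassociative products.

\begin{corollary}
Let $p_1,p_2,p_3\in(0,1)$ have sum $2$. Let $(x,y)\mapsto x\circ y\in\R^d$ be $C^1$ near the origin of $\R^d\times\R^d$, with $x\circ0=0\circ x=x$. If $d\ge2$, assume that its derivative has a concave modulus of continuity satisfying \eqref{dinicond} with $\ell=d$. Then for each $\varepsilon>0$ there is a neighbourhood $U$ of the origin on which \eqref{NL} holds for the maps $x$, $y$, $x\circ y$, with
\[
\mathcal K=(1+\varepsilon)\prod_{j=1}^3\bigg(\frac{(1-p_j)^{1-p_j}}{p_j^{p_j}}\bigg)^{d/2}.
\]
\end{corollary}

\begin{proof}
The derivatives at the origin are $x$, $y$, $x+y$, and the displayed product is their Brascamp--Lieb constant \cite{BL}. For $d=1$ use Corollary \ref{C1}. In general, \eqref{char} is a convex combination, with positive weights, of the three inequalities $\dim V\le\dim L_iV+\dim L_jV$, $i\neq j$. A critical subspace gives equality in all three, so it has even dimension. Hence $\ell\le d$, and Theorem \ref{dini} applies.
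\end{proof}

\section{The proof strategy}\label{sec:strategy}

The proof of Theorem \ref{old} multiplies the inputs by narrower and narrower gaussians, following an inequality of Ball \cite{Ball}. Each step loses an amount governed by the nonlinearity of the $B_j$ at that scale, and H\"older continuity makes the losses summable. Under \eqref{lip} the nonlinearity need not decay at all.

We therefore study only inputs that are nearly extremal \emph{for the nonlinear problem}. We may assume that the $B_j$ are smooth, provided that our bounds do not depend on this. By the duality of Carlen and Cordero-Erausquin \cite{CC}, the logarithm of the best constant is the supremum $\cC$ of an entropy functional $\Phi$. If a maximising sequence concentrates at a point, Theorem \ref{old} bounds $\cC$. Otherwise its weak limit satisfies a variational inequality. After a small penalty on the variance is added to $\Phi$, this variational inequality contradicts \eqref{dinicond}. That proves Theorem \ref{dini}.

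For simple data we apply Eldan's stochastic localisation \cite{E} to a near-maximiser. This is a continuous version of Ball's inequality; see \cite{Lehec,CCP} for related stochastic proofs of linear inequalities. We stop the process when the localised measure ceases to resemble Lebesgue measure. Up to that time the total loss is $O(\delta)$, by a square function estimate in the spirit of Dorronsoro \cite{D}. Near-maximality then forces the covariance of the localised measure to stay almost scalar. A Liouville-type rigidity shows in turn that the process never stops, with probability $\pi$ bounded below. The outcome is
\[
\cC\le(1-\pi)\,\cC+\pi\log\BL(\bL,\bp)+O(\delta),
\]
which bounds $\cC$.

In rank one, a short modification of Barthe's transport proof \cite{Barthe} is enough.

\section{Entropy optimisation and a proof of Theorem \ref{dini}}\label{sec:entropy}

\subsection{Preliminaries}\label{sec:prelim}
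It always suffices to prove \eqref{NL} for continuous, compactly supported $f_j$. Monotone convergence then gives it for lower semicontinuous $f_j$, and the Vitali--Carath\'eodory theorem for Borel $f_j$. For continuous $f_j$, Fatou's lemma lets us pass to pointwise limits of the $B_j$. So we may mollify the $B_j$, after extending $B_j-L_j$ to $\R^n$ by Kirszbraun's theorem in the case of Theorem \ref{main}.

Accordingly, let $K$ be a closed ball. Suppose that the $B_j$ are smooth submersions near $K$, and that $\BL(d\bB(x),\bp)\le b<\infty$ on $K$. Let $\cM$ be the set of probability measures on $K$ with bounded density. For $\mu\in\cM$ the push-forwards $B_j\mu$ also have bounded densities. Put
\[
\Phi(\mu)=h(\mu)-\sum_jp_j\,h(B_j\mu),\qquad \cC=\sup_{\cM}\Phi,
\]
where $h(g\,dx)=-\int g\log g$. We write $D(\nu\|\mu)$ for relative entropy and $\bar x_\mu$ for the mean of $\mu$. For vectors, $\Var$ is the trace of the covariance matrix. Norms of matrices and tensors are euclidean.

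We recall the duality from \cite{CC}, writing $F=\prod_jf_j^{p_j}\circ B_j$. If $\mu\in\cM$ is carried by $U$ and $f_j$ is the density of $B_j\mu$, then $\Phi(\mu)\le\log\int_UF$ by Jensen's inequality. Conversely, if the $f_j$ are bounded probability densities and $\mu$ is proportional to $F1_K$, then
\[
\log\int_KF=h(\mu)+\sum_jp_j\int\log f_j\,d(B_j\mu)\le\Phi(\mu).
\]
Thus $e^{\cC}$ is the best constant in \eqref{NL} for $U=K$.

\begin{lemma}[Base case]\label{base}
We have $\cC<\infty$. If $\mu_k\in\cM$ converge weakly to a point mass, then $\limsup\Phi(\mu_k)\le\log b$.
\end{lemma}

\begin{proof}
Finiteness follows from Theorem \ref{old} and the compactness of $K$. Let $U$ be a neighbourhood of the limit point given by Theorem \ref{old}, so that $\alpha_k=\mu_k(K\setminus U)\to0$. Split $\mu_k$ into its parts on $U$ and off $U$. Since $h$ is concave,
\[
\Phi(\mu_k)\le(1-\alpha_k)\log((1+\varepsilon)b)+\alpha_k\cC-\alpha_k\log\alpha_k-(1-\alpha_k)\log(1-\alpha_k).
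\]
Let $k\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{Key lemmas}

\begin{lemma}\label{var}
Let $\Omega:[0,\infty)\to[0,\infty)$ be continuous, concave, nondecreasing, and $C^1$ on $(0,\infty)$. Let $\mu_k\in\cM$ be a maximising sequence for $\Psi(\mu)=\Phi(\mu)-\Omega(\Var\mu)$. Suppose that it converges weakly to a measure $\mu$ that is not a point mass, and put $\kappa=\Omega'(\Var\mu)$. Then every probability measure $\nu$ with bounded density relative to $\mu$ satisfies
\begin{equation}\label{varineq}
D(\nu\|\mu)-\sum_jp_jD(B_j\nu\|B_j\mu)\ge\kappa|\bar x_\nu-\bar x_\mu|^2.
\end{equation}
\end{lemma}

\begin{proof}
By bounded approximation in $L^1(\mu)$, we may assume that $\nu=\rho\mu$ with $\rho\ge0$ continuous. Let $\nu_k=\rho\mu_k/\int\rho\,d\mu_k$. For small $\alpha>0$, write $\mu_k=\alpha\nu_k+(1-\alpha)\nu_k'$ and $\mu=\alpha\nu+(1-\alpha)\nu'$. The density of $\nu'_k$ relative to $\mu_k$ is $1+O(\alpha)$, so $D(\nu_k'\|\mu_k)=O(\alpha^2)$. We have
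\[
h(\mu_k)-\alpha h(\nu_k)-(1-\alpha)h(\nu'_k)=\alpha D(\nu_k\|\mu_k)+(1-\alpha)D(\nu_k'\|\mu_k),
\]
and the same identity holds for the push-forwards. Now $D(\nu_k\|\mu_k)\to D(\nu\|\mu)$, and relative entropy is jointly weakly lower semicontinuous. Writing $\mathcal E$ for the left side of \eqref{varineq}, we get
\[
\liminf_k\big[\alpha\Phi(\nu_k)+(1-\alpha)\Phi(\nu_k')-\Phi(\mu_k)\big]\ge-\alpha\mathcal E-O(\alpha^2).
\]
Also $\alpha\Var\nu+(1-\alpha)\Var\nu'\le\Var\mu-\alpha|\bar x_\nu-\bar x_\mu|^2$, so by concavity
\[
\alpha\Omega(\Var\nu)+(1-\alpha)\Omega(\Var\nu')\le\Omega(\Var\mu)-\alpha\kappa|\bar x_\nu-\bar x_\mu|^2.
\]
Since $\mu_k$ is maximising, $\limsup_k[\alpha\Psi(\nu_k)+(1-\alpha)\Psi(\nu_k')-\Psi(\mu_k)]\le0$. Combine these inequalities, divide by $\alpha$, and let $\alpha\to0$.
\end{proof}

We record three consequences of \eqref{varineq}. Let $X$ have law $\mu$, and let $P_j$ denote conditional expectation given $B_j(X)$. Taking $\nu=(1+s\phi)\mu$ and letting $s\to0$ gives, for bounded $\phi$ of mean zero,
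\begin{equation}\label{second}
\|\phi\|_{L^2(\mu)}^2-\sum_jp_j\|P_j\phi\|_{L^2(\mu)}^2\ge2\kappa\,|\E[\phi X]|^2.
\end{equation}
Taking $\nu$ to be $\mu$ conditioned on a half-space, or on a Borel set $E$, gives
\begin{gather}
\mu(|x-\bar x_\mu|>r)\le2n\,e^{-\kappa r^2/n},\label{tail}\\
\mu(E)\le\prod_j(B_j\mu)(E_j)^{p_j}\quad\text{whenever } B_j(E)\subseteq E_j\text{ for all }j.\label{hyper}
\end{gather}

\begin{lemma}\label{rank}
There are $c_0>0$ and a bounded neighbourhood $\mathcal N$ of $\bL$ with the following property. Let $\bA\in\mathcal N$, and let $V_1\subset\dots\subset V_n$ be subspaces with $\dim V_k=k$. Let $r_{j,k}$ be the number of singular values of $A_j|_{V_k}$ that are at least $c_0$. Then $\sum_jp_jr_{j,k}\ge k$ for all $k$, and $\sum_jp_jr_{j,k}\ge k+c_0$ for all but at most $\ell$ values of $k$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\bA\to\bL$ and $c_0\to0$, whose flags converge to a flag $(V_k)$. Eventually $r_{j,k}\ge\dim L_jV_k$ for all $j$ and $k$. But $\sum_jp_j\dim L_jV_k\ge k$, with strict inequality for all but at most $\ell$ values of $k$. This is a contradiction.
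\end{proof}

\subsection{Proof of Theorem \ref{dini}}
Here $c$ and $C$ denote positive constants depending only on the datum and $\omega$. Let $K$ have centre $x_0$ and radius $r_0\le1$. By (F3), if $r_0$ and the mollification scale are small, then $d\bB(x)\in\mathcal N$ on $K$ and we may take $b=(1+\varepsilon)\BL(\bL,\bp)$. Mollification preserves the modulus $\omega$. For $\Lambda\ge1$ to be chosen, put
\[
\eta(s)=\Lambda\big(\omega(s^{1/4})^{2/\ell}+s^{1/4}\big),\qquad\Omega(s)=\int_0^s\eta(s')\,\frac{ds'}{s'}.
\]
Then $\Omega$ is finite by \eqref{dinicond}, and concave because $\omega(r)/r$ is nonincreasing.

Take a weakly convergent maximising sequence for $\Psi$. We claim that its limit $\mu$ is a point mass, provided that $\Lambda$ exceeds a constant independent of $r_0$ and of the mollification. Lemma \ref{base} then gives $\cC\le\log b+\Omega(r_0^2)$, and the theorem follows on taking $r_0$ small.

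Suppose instead that $\sigma^2=\Var\mu>0$. Write $\eta=\eta(\sigma^2)$, so that $\kappa=\eta/\sigma^2\ge\sigma^{-3/2}$. Put $\bar x=\bar x_\mu$, $A_j=dB_j(\bar x)$, and
\[
R=\sum_j\E\,|B_j(X)-B_j(\bar x)-A_j(X-\bar x)|^2 .
\]
Split the expectation according to whether $|X-\bar x|\le\sigma^{1/2}$, and use \eqref{tail}. This gives
\begin{equation}\label{Rup}
R\le C\sigma^2\omega(\sigma^{1/2})^2+C\exp(-\sigma^{-1/2}/n)\le C\sigma^2(\eta/\Lambda)^\ell .
\end{equation}

For a lower bound on $R$, let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of the covariance of $\mu$, with orthonormal eigenvectors $v_i$. Set $\lambda_{n+1}=0$ and $V_k=\operatorname{span}(v_1,\dots,v_k)$. Fix $k$ with $\lambda_k>0$. The functions $\phi_i=\lambda_i^{-1/2}\langle v_i,X-\bar x\rangle$, $i\le k$, are an orthonormal basis of a subspace $H$ of $L^2(\mu)$. Summing \eqref{second} over them gives
\begin{equation}\label{sumsecond}
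k-\sum_jp_j\sum_{i\le k}\|P_j\phi_i\|^2\ge2\kappa\lambda_1\ge2\eta/n .
\end{equation}
The case $k=1$ shows that $\eta\le n$.

Let $w$ lie in the span of the left singular vectors of $A_j|_{V_k}$ with singular values at least $c_0$, and let $w'$ be the projection of $A_j^*w$ onto $V_k$. The function $\phi=\langle w',X-\bar x\rangle$ belongs to $H$, and $\|\phi\|^2\ge c_0^2\lambda_k|w|^2$. It differs from $\langle w,B_j(X)-B_j(\bar x)\rangle$ by a function of squared norm at most $C|w|^2(\lambda_{k+1}+R)$. Hence
\[
\|\phi-P_j\phi\|^2\le C\,\frac{\lambda_{k+1}+R}{\lambda_k}\,\|\phi\|^2
\]
on an $r_{j,k}$-dimensional subspace of $H$. It follows that
\[
\sum_{i\le k}\|P_j\phi_i\|^2\ge r_{j,k}-C\,\frac{\lambda_{k+1}+R}{\lambda_k}.
\]
By \eqref{sumsecond} and Lemma \ref{rank}, we obtain $\lambda_{k+1}+R\ge c\,\eta_k\lambda_k$, where $\eta_k=\eta$ for at most $\ell$ values of $k$ and $\eta_k=1$ for the others. This is trivially true when $\lambda_k=0$. Since $\eta_k\le n$, we may decrease $c$ so that
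\[
\lambda_{k+1}+R\ge c\,\eta_k(\lambda_k+R)\qquad(1\le k\le n).
\]
Multiplying these inequalities gives $R\ge c\,\eta^\ell\sigma^2$. This contradicts \eqref{Rup} for large $\Lambda$. \qed

\section{Proof of Theorem \ref{main} for data of rank one}\label{sec:rankone}

Write $L_jx=\langle u_j,x\rangle$. We may assume that $B_j$ is smooth on $\R^n$ with $|\nabla B_j-u_j|\le\delta$, and that $f_j$ is a positive continuous probability density. If $a_j>0$ and $|w_j-u_j|\le\delta$, the Cauchy--Binet formula gives
\[
\det\sum_jp_ja_ju_jw_j^*=\sum_{|I|=n}\Big(\prod_{j\in I}p_ja_j\Big)\det(u_j)_{j\in I}\,\det(w_j)_{j\in I}.
\]
Terms with $\det(u_j)_{j\in I}=0$ vanish. In every other term, the ratio of the second determinant to the first is at least $1-C\delta$. By (F1), therefore,
\begin{equation}\label{CB}
\det\sum_jp_ja_ju_jw_j^*\ge(1-C\delta)\BL(\bL,\bp)^{-2}\prod_ja_j^{p_j}>0 .
\end{equation}

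Fix $b_j>0$. Let $T_j$ be the increasing $C^1$ map with $f_j=b_j^{-1/2}e^{-\pi T_j^2/b_j}\,T_j'$, and set
\[
\Theta(x)=\sum_jp_jT_j(B_j(x))\,u_j,\qquad Q=\sum_jp_jb_ju_ju_j^*.
\]
By the mean value theorem, $\Theta(x)-\Theta(x')$ is obtained by applying a matrix of the form in \eqref{CB} to $x-x'$. So $\Theta$ is injective. Also $d\Theta(x)$ has this form, with $a_j=T_j'(B_j(x))$. The Cauchy--Schwarz inequality gives $\langle Q^{-1}\Theta,\Theta\rangle\le\sum_jp_j(T_j\circ B_j)^2/b_j$. Consequently
\[
\int_{\R^n}\prod_jf_j^{p_j}\circ B_j
\le\frac{\BL(\bL,\bp)^2}{(1-C\delta)\prod_jb_j^{p_j/2}}\int_{\R^n} e^{-\pi\langle Q^{-1}\Theta,\Theta\rangle}\det d\Theta
\le\frac{\BL(\bL,\bp)^2}{1-C\delta}\cdot\frac{(\det Q)^{1/2}}{\prod_jb_j^{p_j/2}} .
\]
By (F1), the infimum of the last factor over the $b_j$ is $\BL(\bL,\bp)^{-1}$. \qed

\section{The Lipschitz inequality for simple data}\label{sec:simple}

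By Section \ref{sec:rankone} we may assume that $n\ge2$, and by (F2) that the datum is geometric. Write $B_j=L_j+e_j$ and $e=(e_j)_j$, where $e_j$ is smooth and $\delta$-Lipschitz on $\R^n$. We use the notation of Section \ref{sec:prelim}, with $K$ an arbitrary ball. By (F3) we may take $b=1+C\delta$. Our goal is to show that $\cC\le C\delta$. In this section $c$, $C$ and their subscripted variants are positive constants depending only on the datum, and $\delta$ is small.

\subsection{Setting up the localisation}

\begin{lemma}\label{start}
Either $\cC\le\log b$, or some $\mu\in\cM$ satisfies $\Phi(\mu)\ge\cC-\delta^2$ and $\int|x-\bar x_\mu|^4\,d\mu\le C_0(\Var\mu)^2$.
\end{lemma}

\begin{proof}
Take a weakly convergent maximising sequence for $\Phi$. If its limit $\mu$ is a point mass, use Lemma \ref{base}. Otherwise Lemma \ref{var}, with $\Omega=0$, gives \eqref{hyper}.

No line is critical, so $\sum_{j:L_jv\ne0}p_j>1$ for each unit vector $v$. By compactness there are $c,\zeta>0$ such that $\sum_{j:|L_jv|\ge c}p_j\ge1+\zeta$ for all such $v$. Let $g(r)=\mu(|x-\bar x_\mu|>r)$. If $|x-\bar x_\mu|>r$, then $|B_j(x)-B_j(\bar x_\mu)|>cr/2$ for a set of indices $j$ of total weight at least $1+\zeta$. Each $B_j$ is $2$-Lipschitz, so summing \eqref{hyper} over these sets of indices gives
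\[
g(r)\le2^m g(cr/4)^{1+\zeta}.
\]
Start from Chebyshev's bound $g(r)\le\sigma^2/r^2$, where $\sigma^2=\Var\mu$. A bounded number of iterations gives $g(r)\le C(\sigma/r)^5$. Hence the fourth central moment of $\mu$ is at most $C\sigma^4$. Moments converge along the sequence, since $K$ is compact, so a late term of the sequence has the required properties.
\end{proof}

Fix $\mu$ as in the second alternative. Translate, and dilate all the spaces by a common factor. This preserves \eqref{lip}, and it preserves $\Phi$ because $\sum_jp_jn_j=n$. So we may assume that $\bar x_\mu=0$ and $\Var\mu=1$.

Let $X$ have law $\mu$, let $W$ be an independent Brownian motion in $\R^n$, and put $Z_t=tX+W_t$. Stopping times refer to the filtration of $Z$. Let $\mu_t\in\cM$ be the conditional law of $X$ given $(Z_{t'})_{t'\le t}$.

\begin{proposition}[Recursive inequality]\label{rec}
There is a stopping time $\tau$ with $\Prob(\tau=\infty)\ge c$ such that
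\[
\Phi(\mu)\le\E\,\Phi(\mu_{\tau\wedge t_1})+C\delta\qquad\text{for all large }t_1.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} for simple data]
We have $Z_t/t\to X$ almost surely. By martingale convergence, $\mu_t$ almost surely converges weakly to the point mass at $X$. Apply Lemma \ref{base} on $\{\tau=\infty\}$, and Fatou's lemma to the nonnegative variables $\cC-\Phi(\mu_{\tau\wedge t_1})$. This gives
\[
\Prob(\tau=\infty)\,(\cC-\log b)\le\liminf_{t_1\to\infty}\E\big[\cC-\Phi(\mu_{\tau\wedge t_1})\big]\le\delta^2+C\delta .
\]
Hence $\cC\le C\delta$, uniformly in $K$ and in the mollification.
\end{proof}

\subsection{Stochastic preliminaries}
Put $z_t=Z_t/t$ and $k_t(x)=(t/2\pi)^{n/2}e^{-t|x|^2/2}$. Bayes' formula gives $\mu_t=\rho_t\mu$, where
\[
\rho_t(x)=\frac{k_t(x-z_t)}{u_t},\qquad u_t=(k_t*\mu)(z_t).
\]
Let $a_t$ and $\Gamma_t$ be the mean and covariance of $\mu_t$. We use the standard filtering equations, which also underlie \cite{E}. The process $\widetilde W_t=Z_t-\int_0^ta_{t'}\,dt'$ is a Brownian motion, and for every $x\in\R^n$,
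\begin{equation}\label{filter}
d\rho_t(x)=\rho_t(x)\,\langle x-a_t,d\widetilde W_t\rangle,\qquad\rho_0(x)=1.
\end{equation}
In particular $\rho_t(x)$ is a martingale, whether or not $x\in K$.

Let $\tau$ be a bounded stopping time. Since $\E\mu_\tau=\mu$, It\^o's formula gives
\[
h(\mu)-\E h(\mu_\tau)=\E\int\rho_\tau\log\rho_\tau\,d\mu=\frac12\,\E\int_0^\tau\tr\Gamma_t\,dt.
\]
The density of $B_j\mu_t$ relative to $B_j\mu$ satisfies \eqref{filter} with $x$ replaced by $\E_{\mu_t}[X\mid B_j(X)=\cdot\,]$. The same calculation therefore applies to it, and we obtain
\begin{equation}\label{identity}
\Phi(\mu)=\E\Phi(\mu_\tau)+\frac12\,\E\int_0^\tau q(\mu_t)\,dt,\qquad
q(\nu)=\Var_\nu X-\sum_jp_j\Var_\nu\E_\nu[X\mid B_j(X)].
\end{equation}

For $\bA$ near $\bL$, let $A_j^+=A_j^*(A_jA_j^*)^{-1}$, let $\Pi_j=A_j^+A_j$ be the orthogonal projection onto the row space of $A_j$, and put
\[
S(\bA)=I-\sum_jp_j\Pi_j.
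\]
Then $S$ is smooth, $\tr S(\bA)=0$, and $S(\bL)=0$. We write $M^\circ$ for the trace-free part of a matrix $M$.

\begin{lemma}\label{rate}
If $\nu\in\cM$ has covariance $\Gamma$, and $|\bA-\bL|\le c$, then
\[
q(\nu)\le\tr(\Gamma S(\bA))+C\Var_\nu(\bB(X)-\bA X)-c\,\frac{|\Gamma^\circ|^2}{\tr\Gamma}.
\]
\end{lemma}

\begin{proof}
Let $r_j=B_j(X)-A_jX$ and $\xi_j=\Pi_jX+A_j^+r_j$. Then $\xi_j=A_j^+B_j(X)$ is a function of $B_j(X)$, so
\[
\Var\E[\Pi_jX\mid B_j(X)]\ge\tr(\Gamma\Pi_j)-C\Var r_j .
\]
Also $\Var\xi_j\le C\tr\Gamma$, so the Cauchy--Schwarz inequality gives
\[
\Var\E[(I-\Pi_j)X\mid B_j(X)]\ge\frac{|\Cov((I-\Pi_j)X,\xi_j)|^2}{C\tr\Gamma}\ge c\,\frac{|(I-\Pi_j)\Gamma\Pi_j|^2}{\tr\Gamma}-C\Var r_j .
\]
It remains to show that $\sum_jp_j|(I-\Pi_j)M\Pi_j|^2\ge c|M|^2$ for symmetric trace-free $M$. By continuity, it is enough to check that the sum is positive when $\bA=\bL$ and $M\ne0$. If it vanishes, then every eigenspace $V$ of $M$ is invariant under all the $\Pi_j$. Hence
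\[
\dim V=\sum_jp_j\tr(\Pi_j|_V)=\sum_jp_j\dim L_jV.
\]
By simplicity $V=\R^n$, and so $M=0$.
\end{proof}

We now pass to scale-invariant quantities. With all moments taken under $\mu_t$, define
\begin{gather*}
\gamma=t\Gamma_t,\qquad\theta=\gamma-I,\qquad y=\tfrac1n\tr\gamma,\qquad v=t^{1/2}(a_t-z_t),\\
G=t\Cov(e(X),X),\qquad w=t\Var e(X),\qquad N=\E_{\mu_t}(1+t|X-z_t|^2)^2,\\
T=t^{3/2}\,\E_{\mu_t}(X-a_t)^{\otimes3},\qquad T'=t^{3/2}\,\E_{\mu_t}\big[(e(X)-\E_{\mu_t}e(X))\otimes(X-a_t)^{\otimes2}\big].
\end{gather*}
If $\mu$ is replaced by Lebesgue measure, then $\theta$, $v$ and $T$ vanish and $u$ is constant.

Use the time variable $s=\log t$, in which $d\beta=t^{-1/2}d\widetilde W$ is a Brownian increment. By \eqref{filter}, for continuous functions $g_1,g_2$ of $X$, the process $\Cov(g_1,g_2)$ has drift $-\langle\Cov(g_1,X),\Cov(g_2,X)\rangle\,dt$. Its martingale coefficient is the joint third central moment of $g_1$, $g_2$ and $X$. From this and It\^o's formula we get
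\begin{equation}\label{sde}
\begin{aligned}
d\log u&=\tfrac12|v|^2\,ds+\langle v,d\beta\rangle,&\qquad dv&=-\tfrac12v\,ds+\theta\,d\beta,\\
d\theta&=-(\theta+\theta^2)\,ds+T\,d\beta,& dG&=-G\theta\,ds+T'\,d\beta,\\
dw&=(w-|G|^2)\,ds+d(\text{martingale}).
\end{aligned}
\end{equation}

\subsection{Proof of the recursive inequality}

\subsubsection*{Step 1: the starting time}
Let $t_*=1/(4C_0)$. We have $\E|\Gamma_t|^2\le\E(\tr\Gamma_t)^2\le\E|X|^4\le C_0$ and $\frac d{dt}\E\tr\Gamma_t=-\E|\Gamma_t|^2$. Thus $\frac12\le\E\tr\Gamma_t\le1$ for $t\le2t_*$, and the Paley--Zygmund inequality gives $\Prob(\tr\Gamma_t\ge\frac14)\ge c$ for these $t$.

Lemma \ref{rate} with $\bA=\bL$ gives
\begin{equation}\label{crude}
q(\mu_t)\le C\delta^2\tr\Gamma_t-c\,|\Gamma_t^\circ|^2/\tr\Gamma_t .
\end{equation}
Apply \eqref{identity} with $\tau=2t_*$, using $\Phi(\mu)\ge\cC-\delta^2$ and $\Phi(\mu_\tau)\le\cC$. We find $t_0\in[t_*,2t_*]$ such that
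\[
\E\big[|\Gamma_{t_0}^\circ|^2/\tr\Gamma_{t_0}\big]\le C\delta^2.
\]

At time $t_0$ we have $\E N=\E(1+|W_{t_0}|^2/t_0)^2\le C$, $\E|z|^2\le C$ and $u\le C$. Also $k_{t_0}*\mu$ is the density of $z$, so $\Prob(u\le\varepsilon,\ |z|\le r)\le C\varepsilon r^n$ for all $\varepsilon,r>0$. Hence there are constants $C_1\ge2$ and $c_1$ such that the event
\[
\cG=\{y\ge1/C_1,\ \ 1/C_1\le u\le C_1,\ \ N\le C_1\ \text{ at time }t_0\}
\]
satisfies $\Prob(\cG)\ge c_1$. On $\cG$ we have $|\gamma_{t_0}|+|v_{t_0}|\le C$, and so
\begin{equation}\label{initial}
\E\,1_{\cG}|\gamma_{t_0}^\circ|^2\le C\delta^2 .
\end{equation}

\subsubsection*{Step 2: the stopping time}
Let $\Lambda>C_1$ be a large parameter. Off $\cG$ put $\tau=t_0$. On $\cG$ let $\tau$ be the first time after $t_0$ at which
\begin{equation}\label{stop}
y=1/\Lambda,\qquad\text{or}\qquad|\log u|=\log\Lambda,\qquad\text{or}\qquad N=\Lambda^3.
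\end{equation}
Fix $t_1>t_0$ and let $\tau_1=\tau\wedge t_1$. For a process $F$, write
\[
\mathcal I(F)=\E\int_{\log t_0}^{\log\tau_1}F\,ds,\qquad\|F\|^2=\mathcal I(|F|^2).
\]
The notation $\lesssim$ allows constants that depend on $\Lambda$ and the datum, whereas $c$ and $C$ remain independent of $\Lambda$. No constant depends on $t_1$. We take $\delta$ small in terms of $\Lambda$.

On $\cG$, between times $t_0$ and $\tau_1$, the bound on $N$ and the Lipschitz bound on $e$ give
\begin{equation}\label{bounded}
|\gamma|+|v|+|T|\lesssim1,\qquad|G|+|T'|\lesssim\delta,\qquad w\lesssim\delta^2 .
\end{equation}
All the stochastic integrals below have bounded integrands on a bounded time interval, so they have mean zero.

By \eqref{sde}, the drifts of $\log u$, $|v|^2$ and $|\theta|^2$ are
\[
\tfrac12|v|^2,\qquad|\theta|^2-|v|^2,\qquad|T|^2-2\tr(\theta^2\gamma).
\]
These three processes are bounded by \eqref{stop} and \eqref{bounded}. Integrating their drifts in turn gives
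\begin{equation}\label{square}
\|v\|+\|\theta\|+\|T\|\lesssim1 .
\end{equation}

\subsubsection*{Step 3: the total loss}
Let $H$ be a smooth function of $G$ with values in the $n\times n$ matrices. Let $h_i$ bound its $i$th derivative on the range allowed by \eqref{bounded}. The drift of $\tr(\theta H(G))$ is
\[
-\tr(\theta H(G))+O\big(h_0|\theta|^2+h_1|G||\theta|^2+h_1|T||T'|+h_2|\theta||T'|^2\big).
\]
By \eqref{bounded}, \eqref{square} and the Cauchy--Schwarz inequality,
\begin{equation}\label{linear}
\big|\mathcal I\big(\tr(\theta H(G))\big)\big|\lesssim h_0+h_1(\delta+\|T'\|)+h_2\,\delta\,\|T'\|.
\end{equation}

First take $H(G)=G^*G$, for which $h_i\lesssim\delta^{2-i}$. The drift of $|G|^2$ is $|T'|^2-2\tr(\theta G^*G)$, so \eqref{linear} gives $\|T'\|^2\lesssim\delta^2+\delta\|T'\|$. Therefore
\[
\|T'\|\lesssim\delta,\qquad\big|\mathcal I(\tr(\theta G^*G))\big|\lesssim\delta^2.
\]

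Next put $\bA=\bL+G$. Expanding the variance,
\[
t\Var_{\mu_t}(\bB(X)-\bA X)=t\Var_{\mu_t}(e(X)-GX)=(w-|G|^2)+\tr(\theta G^*G).
\]
The first term on the right is the drift of $w$. Hence
\[
\mathcal I\big(t\Var_{\mu_t}(\bB(X)-\bA X)\big)\lesssim\delta^2.
\]

Finally take $H(G)=S(\bL+G)$, for which $h_0\lesssim\delta$ and $h_1,h_2\lesssim1$. Since $S$ is trace-free, \eqref{linear} gives
\[
\big|\mathcal I(\tr(\gamma S(\bA)))\big|=\big|\mathcal I(\tr(\theta S(\bA)))\big|\lesssim\delta.
\]

We now use \eqref{identity}, with \eqref{crude} on $[0,t_0]$ and Lemma \ref{rate} on $[t_0,\tau_1]$. Since $dt=t\,ds$, we obtain
\begin{equation}\label{loss}
\Phi(\mu)\le\E\Phi(\mu_{\tau_1})+C_\Lambda\delta-c_\Lambda\|\gamma^\circ\|^2,
\end{equation}
where $C_\Lambda,c_\Lambda>0$ depend on $\Lambda$. This is the inequality in Proposition \ref{rec}, once $\Lambda$ is fixed. Because $\Phi(\mu)\ge\cC-\delta^2$ and $\Phi(\mu_{\tau_1})\le\cC$, it also gives
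\begin{equation}\label{conformal}
\|\gamma^\circ\|^2\lesssim\delta .
\end{equation}
It remains to bound $\Prob(\tau=\infty)$ from below.

\subsubsection*{Step 4: rigidity}
Let $T^\circ$ be the trace-free part of $T$ in its first two indices. Then
\[
d\gamma^\circ=\big((1-2y)\gamma^\circ-((\gamma^\circ)^2)^\circ\big)\,ds+T^\circ d\beta .
\]
The drift of $|\gamma^\circ|^4$ is therefore $\lesssim|\gamma^\circ|^2$. By \eqref{initial} and \eqref{conformal}, $\E\,1_\cG|\gamma^\circ_{\tau_1}|^4\lesssim\delta$. The drift of $|\gamma^\circ|^2$ differs from $|T^\circ|^2$ by $\lesssim|\gamma^\circ|^2$. Thus
\[
\|T^\circ\|^2\lesssim\E\,1_\cG|\gamma_{\tau_1}^\circ|^2+\|\gamma^\circ\|^2\lesssim\delta^{1/2}.
\]
A fully symmetric $3$-tensor with $T^\circ=0$ vanishes when $n\ge2$. Indeed, $T_{iik}$ is then independent of $i$, and for $i\ne k$ it equals $T_{iki}=0$. So $|T|\le C|T^\circ|$, and
\begin{equation}\label{Tsmall}
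\|T\|^2\lesssim\delta^{1/2}.
\end{equation}

\subsubsection*{Step 5: the probability of stopping}
We improve \eqref{square} to bounds that do not depend on $\Lambda$. The drift of $y$ is $y-y^2-|\gamma^\circ|^2/n$. Let $\varphi(y)=y-1-\log y\ge0$. Since $y\ge1/\Lambda$, the drift of $\varphi(y)$ differs from $-(y-1)^2$ by $\lesssim|\gamma^\circ|^2+|T|^2$. By \eqref{conformal} and \eqref{Tsmall}, for $\delta$ small in terms of $\Lambda$,
\begin{equation}\label{lyap}
\E\,1_\cG\,\varphi(y_{\tau_1})+\|y-1\|^2\le\E\,1_\cG\,\varphi(y_{t_0})+1\le C .
\end{equation}
It follows that $\|\theta\|^2=n\|y-1\|^2+\|\gamma^\circ\|^2\le C$, and then that $\|v\|^2\le\E\,1_\cG|v_{t_0}|^2+\|\theta\|^2\le C$. The equation for $\log u$ now gives
\begin{equation}\label{logu}
\E\,1_\cG\,|\log u_{\tau_1}|\le\log C_1+\|v\|+\tfrac12\|v\|^2\le C .
\end{equation}
By \eqref{lyap}, \eqref{logu} and Markov's inequality, the probability that $\cG$ occurs and one of the first two conditions in \eqref{stop} holds at time $\tau_1$ is at most $C/\log\Lambda$, for large $\Lambda$.

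For the third condition, let $M\mu$ be the Hardy--Littlewood maximal function of $\mu$. Suppose that $\cG$ occurs and $N=\Lambda^3$ at $t=\tau_1$. Since $u_t\ge1/\Lambda$, every $x'$ with $|x'-z_t|\le t^{-1/2}$ satisfies
\[
\Lambda^2\le u_tN=\int(1+t|x-z_t|^2)^2\,k_t(x-z_t)\,d\mu(x)\le C_2\,M\mu(x').
\]
So the ball of such $x'$ lies in the deterministic set $\mathcal O=\{M\mu\ge\Lambda^2/C_2\}$. The weak type $(1,1)$ inequality gives $|\mathcal O|\le C\Lambda^{-2}$. On the event under consideration,
\[
\int_{\mathcal O}\rho_{\tau_1}(x')\,dx'\ge\frac{c}{u_{\tau_1}}\ge\frac c\Lambda.
\]
But each $\rho_t(x')$ is a martingale of mean one, so $\E\int_{\mathcal O}\rho_{\tau_1}(x')\,dx'=|\mathcal O|$. The event therefore has probability at most $C/\Lambda$.

Altogether $\Prob(\cG\cap\{\tau\le t_1\})\le C/\log\Lambda$. Fix $\Lambda$ so that this is at most $c_1/2$, and then choose $\delta_0$. Letting $t_1\to\infty$ gives $\Prob(\tau=\infty)\ge c_1/2$. Together with \eqref{loss}, this proves Proposition \ref{rec} and completes the proof of Theorem \ref{main}. \qed

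\begin{remark*}
Simplicity is used in an essential way in Lemmas \ref{start} and \ref{rate}. If there are proper critical subspaces, a near-maximiser may stay close to one of them over arbitrarily many scales. For data such as those of H\"older and Loomis--Whitney, it may even be fractal. The localised measures then need not resemble Lebesgue measure, and the argument above does not apply. Corollary \ref{C1} remains open for general data that are neither simple nor of rank one.
\end{remark*}

\end{document}
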